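\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\gr}{\triangleleft}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Recovering a Structured Epidemic Model\\ from a Single Incidence Curve}
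\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove uniqueness in the inverse problem for age and space structured SIR models when the only measurement is the total incidence of one outbreak. The outbreak runs under known, untargeted and irregularly fluctuating levels of distancing, quarantine and importation. For generic contact kernels, this scalar curve determines the kernel, the densities, the velocities, the births and the removal rates, up to a change of coordinates. For fixed traits in an arbitrary standard Borel space no genericity is needed: two populations produce the same curve exactly when they have a common lumping. A stability result, uniform over all trait spaces, covers piecewise constant policies and finitely many noisy counts. With finitely many groups, a fluctuating quarantine rate alone suffices.
\end{abstract}

\section{Introduction}

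Let susceptible and infective individuals be distributed, with densities $S$ and $I$, over a space $\X=\R_+^m\times\R^n$ of ages, positions and other traits. We study the renewal system
\begin{equation}\label{eq:model}
\left\{
\begin{array}{l}
\partial_t S+\diver_x(v_S\,S)+\mu\,S=\beta-c(t)\,\lambda\,S\\[2pt]
\partial_t I+\diver_x(v_I\,I)+\gamma\,I=c(t)\,\lambda\,S-\kappa(t)\,I+g(t)\,f\\[2pt]
\lambda(t,x)=\int_\X\rho(x,z)\,I(t,z)\,dz .
\end{array}\right.
\end{equation}
The velocities $v_S,v_I$, which include ageing, the mortality $\mu$, the removal rate $\gamma$ and the inflow $\beta$ depend on $(t,x)$. The kernel $\rho$ says who infects whom, and $f=f(x)$ is the profile of imported cases. The \emph{policy} $u=(c,\kappa,g)$ consists of three functions of time only: the level of contacts, the quarantine rate and the volume of importation. For $c\equiv1$ and $g\equiv0$, these are the $S$ and $I$ equations of the model of Colombo, Garavello, Marcellini and Rossi~\cite{CGMR20}. In~\cite{CGMR23} the same authors prove well posedness and stability for a large class of renewal systems, and propose the fitting of coefficients to data as a further direction.

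The quantity most commonly recorded in an epidemic is the total incidence
\begin{equation}\label{eq:y}
y(t)=c(t)\int_\X\lambda(t,x)\,S(t,x)\,dx .
\end{equation}
We ask what this one function of one variable reveals about~\eqref{eq:model}. Under a constant policy, different populations can give the same curve, see \S~\ref{sec:constant}. We show that, when the policy fluctuates irregularly, the curve generically determines \emph{every} function in~\eqref{eq:model}, up to the choice of coordinates on $\X$. The observation window may be arbitrarily short. No coefficient is assumed to be known or analytic, and even the dimension of $\X$ is part of the unknown.

The difficulty of inferring a contact matrix from epidemiological data is classical~\cite{AM}. Identifiability has been studied extensively for compartmental models with a prescribed finite list of parameters, see the survey~\cite{CHIRS}, and for some age structured models~\cite{PLCT,RKE}. Uniqueness theorems for spatial models use spatially resolved data~\cite{KLY} or a complete family of spatial sources~\cite{DLL}. For networks, see~\cite{VH} when the topology is given, and~\cite{LK} for a failure of identifiability in an uncontrolled stochastic epidemic.

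The closest work we know is that of Keliger and Horv\'ath~\cite{KH}, which explains the numerical findings in~\cite{PVM}. They consider an uncontrolled SIS model with finitely many groups, known group sizes and recovery rates, and one observed curve \emph{for each group}. They characterize when the contact matrix can be recovered and conjecture that equitable partitions are the only obstruction. They also prove that prediction is stable uniformly in the number of groups, while reconstruction is not. We do not address their conjecture, but for the controlled SIR model we obtain both the characterization by equitable partitions and the uniform stability from the aggregate curve alone. We know of no earlier result recovering a general contact kernel from aggregate data.

\smallskip

The proofs draw on several known ideas. Testing identifiability through Lie derivatives goes back to~\cite{HK}. That a single input can replace all inputs is due, for analytic systems in finite dimension, to Sussmann~\cite{Su}; see also~\cite{BHOT}. Our use of irregular inputs is an elementary form of the true roughness argument of~\cite{FS,HP}. That nonlinearity can help in an inverse problem is the theme of~\cite{KLU}. The link between tree densities and equitable partitions is in~\cite{Dv,DGR} for graphs and in~\cite{GR} for graphons, and Lemma~\ref{lem:lump} adapts it to our setting.

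The central new step is Lemma~\ref{lem:trees}: the three vector fields through which the policy acts generate, by Lie brackets, one vector field for \emph{each} rooted tree. Its proof combines the symmetric product of~\cite{LM} with the grafting of trees~\cite{CL}.

Our results concern uniqueness and qualitative stability for a known policy. They give no rate of stability. Whether a single fluctuating component of the policy suffices for a continuum of traits is left open.

\smallskip

Section~\ref{sec:results} contains the statements and Section~\ref{sec:app} applies them to specific models. All the main proofs are collected in Section~\ref{sec:proofs}.

\section{Hypotheses, Definitions and Results}\label{sec:results}

Fix $J=[0,T]$ with $T>0$. We use two kinds of trait spaces.
\begin{description}
\item[(X0)] $\X$ is a standard Borel space. \emph{Regular} functions on $\X^p$ are the bounded Borel ones, and $\|\cdot\|_k$ is the supremum norm for every $k$.
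\item[(X1)] $\X=\R_+^m\times\R^n$ with $d=m+n\ge1$. \emph{Regular} functions on $\X^p$ are $C^\infty$ up to the boundary with each derivative bounded, and $\|\cdot\|_k$ is the $C^k$ norm.
\end{description}
Regular functions on $J\times\X^p$ are also smooth in $t$, with each derivative bounded. We write $\M$ for the Banach space of finite signed measures on $\X$, $\M_+$ for its positive cone, and $\pair{w}{\varphi}=\int\varphi\,dw$. A \emph{policy} is a locally bounded measurable map $u=(c,\kappa,g)$ with values in $\R_+^3$. We always assume:
\begin{description}
\item[(K)] $f\in\M_+$ and $\rho\ge0$ is regular on $\X^2$. We set $Kw(x)=\int\rho(x,z)\,dw(z)$.
\end{description}
It is convenient to regard~\eqref{eq:model} as an instance of
\begin{equation}\label{eq:gen}
\partial_tS=R_S(t)-c\,\lambda S,\qquad
\partial_tI=R_I(t)+c\,\lambda S-\kappa I+gf,\qquad \lambda=KI,
\end{equation}
where $R_S(t)$ and $R_I(t)$ are linear functionals on regular functions.

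\begin{definition}\label{def:sol}
A \emph{solution} to~\eqref{eq:gen} for a continuous policy is a bounded map $(S,I)\colon J\to\M_+^2$ such that, for every regular $\varphi$ on $\X$, the functions $\pair{S(t)}{\varphi}$ and $\pair{I(t)}{\varphi}$ are of class $C^1$ and satisfy~\eqref{eq:gen} tested against $\varphi$. Its \emph{incidence} is $y=c\,\pair{S}{\lambda}$.
\end{definition}

The remainders may depend on the solution in any way, subject to:
\begin{description}
\item[(R)] There are $C$ and $k$ such that, for $R=R_S,R_I$, all $s,t\in J$ and all regular $\varphi$,
\[
|\pair{R(t)}{\varphi}|\le C\|\varphi\|_k,\qquad
|\pair{R(t)-R(s)}{\varphi}|\le C\,|t-s|\,\|\varphi\|_k .
\]
\end{description}
System~\eqref{eq:model} corresponds to the following choice, for which (R) holds with $k=2$ along any solution.
\begin{description}
\item[(V)] $\X$ is as in (X1), the functions $v_S,v_I,\mu,\gamma$ are regular on $J\times\X$, $\beta\in C^\infty(J;\M)$, and
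\[
\pair{R_S}{\varphi}=\pair{S}{v_S\cdot\nabla\varphi-\mu\varphi}+\pair{\beta}{\varphi},\qquad
\pair{R_I}{\varphi}=\pair{I}{v_I\cdot\nabla\varphi-\gamma\varphi}.
\]
\end{description}
Births through $\partial\X$ are included in $\beta$. For velocities pointing inward at the boundary, solutions can be constructed by characteristics and contraction as in~\cite{CGMR23}; we do not use this construction.

\begin{definition}\label{def:rough}
A continuous map $u\colon J\to\R^l$ is \emph{rough} if, for all $t$ in a dense subset of $J$,
\[
\limsup_{s\to t}\frac{|\xi\cdot(u(s)-u(t))|}{|s-t|}=+\infty\qquad\text{for every }\xi\in\R^l\setminus\{0\}.
\]
\end{definition}

Policies driven by Brownian motion are almost surely rough, see \S~\ref{sec:sihr}. Adding a small rough map to a smooth one gives a rough map.

Next we attach to each trait a list of numbers that does not depend on coordinates. Fix a regular weight $\omega\ge0$ on $\X$; \emph{unless otherwise stated, $\omega\equiv1$}. Let $\mathbb T$ be the set of finite rooted trees with a label in $\N=\{0,1,\dots\}$ at each vertex. If the root of $\tau\in\mathbb T$ has label $k$ and branches $\sigma_1,\dots,\sigma_r$, define $F_\tau\colon\M\to\M$ by
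\begin{equation}\label{eq:F}
F_\tau(S)=\omega^kf\quad\text{if }r=0,\qquad
F_\tau(S)=\omega^k\Big(\prod_{i=1}^rKF_{\sigma_i}(S)\Big)\,S\quad\text{if }r\ge1 .
\end{equation}
The \emph{features} at $S$ are the functions $\varphi_\tau=KF_\tau(S)$, and $\Phi=(\varphi_\tau)_{\tau\in\mathbb T}$ is the \emph{feature map}. For instance, $Kf$, $K((Kf)S)$ and $K((Kf)^2S)$ are features. The \emph{moments} are the numbers $\pair{S}{\varphi_{\sigma_1}\cdots\varphi_{\sigma_r}}$ with $r\ge1$.

We always compare two systems, possibly on different trait spaces, and mark the second by a tilde. Our main result is the following.

\begin{theorem}\label{thm:main}
Let each of two systems satisfy {\rm(K)}, {\rm(V)} and:
\begin{description}
\item[(N1)] For every $z$, $\rho(x,z)\to0$ as $|x|\to\infty$. At every $S\in\M_+$ with full support, the features separate the points of $\X$, have no common zero, and their gradients span $\R^d$ at each point.
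\item[(N2)] $K$ is injective on $\M$.
\item[(N3)] If continuous maps $\xi,\eta\colon\X\to\R^d$ and $\alpha\colon\X\to\R$ satisfy
\[
\xi(x)\cdot\nabla_x\rho(x,z)+\eta(z)\cdot\nabla_z\rho(x,z)+\alpha(z)\,\rho(x,z)=0\quad\text{on }\X^2,
\]
then $\xi$, $\eta$ and $\alpha$ vanish.
\end{description}
Let $(S,I)$ and $(\tilde S,\tilde I)$ be solutions for the same rough policy, with $S(t)$ and $\tilde S(t)$ of full support for all $t\in J$. Then $y=\tilde y$ on $J$ if and only if there is a $C^\infty$ diffeomorphism $\Psi\colon\X\to\tilde\X$ such that, for all $t\in J$ and $x,z\in\X$,
\begin{gather*}
\tilde\rho(\Psi x,\Psi z)=\rho(x,z),\qquad
(\tilde f,\tilde S(t),\tilde I(t),\tilde\beta(t))=\Psi_\#\big(f,S(t),I(t),\beta(t)\big),\\
\tilde v_S\circ\Psi=D\Psi\,v_S,\qquad \tilde v_I\circ\Psi=D\Psi\,v_I,\qquad
\tilde\mu\circ\Psi=\mu,\qquad\tilde\gamma\circ\Psi=\gamma .
\end{gather*}
\end{theorem}

The diffeomorphism cannot be avoided, since $y$ does not refer to coordinates. Some nondegeneracy is also needed: a flow that preserves $\rho$ and $f$ can be superimposed on the motion of all individuals without changing $y$. Conditions (N1)--(N3) involve only $\rho$ and $f$, and they are generic.

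\begin{proposition}\label{prop:generic}
Let $\X$ be as in {\rm(X1)} and let $f\in\M_+$ be nonzero and without atoms. Let $\mathcal K$ be the complete metrizable space of smooth kernels $\rho\ge0$ on $\X^2$ that vanish at infinity with all their derivatives, topologized by the norms $\|\cdot\|_k$. Then {\rm(N1)--(N3)} hold on a residual subset of $\mathcal K$.
\end{proposition}

Without nondegeneracy, individuals that play the same role may be merged.

\begin{definition}\label{def:lump}
Two configurations $(\X,\rho,f,S,\omega)$ and $(\tilde\X,\tilde\rho,\tilde f,\tilde S,\tilde\omega)$ have a \emph{common lumping} if there are a standard Borel space $\Y$, a point $0\in\Y$ and Borel maps $\pi\colon\X\to\Y$, $\tilde\pi\colon\tilde\X\to\Y$ with the following property. Call a pair of functions \emph{matched} if it equals $(\psi\circ\pi,\psi\circ\tilde\pi)$ for a bounded Borel $\psi$ with $\psi(0)=0$. For every matched $(\varphi,\tilde\varphi)$ and every $k\in\N$:
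\begin{description}
\item[(L1)] $\pair{S}{\varphi}=\pair{\tilde S}{\tilde\varphi}$;
\item[(L2)] $\big(K(\omega^kf),\tilde K(\tilde\omega^k\tilde f)\big)$ is matched;
\item[(L3)] $\big(K(\omega^k\varphi S),\tilde K(\tilde\omega^k\tilde\varphi\tilde S)\big)$ is matched.
\end{description}
\end{definition}

The fibers of $\pi$ and $\tilde\pi$ are classes of individuals. Corresponding classes have equal sizes. All their members receive the same infection pressure from the imported cases, and from any given class. The fiber over $0$ is never reached from $f$. For finitely many groups this is the usual notion of equitable partitions with the same quotient.

\begin{theorem}\label{thm:general}
Let two solutions of systems~\eqref{eq:gen}, for the same rough policy, satisfy {\rm(K)} and {\rm(R)}. If $y=\tilde y$ on $J$, then for each $t\in J$ the configurations $(\X,\rho,f,S(t),1)$ and $(\tilde\X,\tilde\rho,\tilde f,\tilde S(t),1)$ have a common lumping. For this lumping, $\pair{S(t)}{\lambda(t)\varphi}=\pair{\tilde S(t)}{\tilde\lambda(t)\tilde\varphi}$ for all matched pairs.
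\end{theorem}

When traits do not change in time, the description is complete. Fix $g_o\ge0$. A \emph{population} is a list $(\X,\rho,f,S_o,\gamma)$, where (X0) and (K) hold, $S_o\in\M_+$ and $\gamma\ge0$ is regular on $\X$. It evolves according to
\begin{equation}\label{eq:static}
\dot S=-c\,\lambda S,\qquad \dot I=c\,\lambda S-(\gamma+\kappa)I+gf,\qquad (S,I)(0)=(S_o,g_of).
\end{equation}
This ordinary differential equation in $\M^2$ has a unique global solution for every policy. The solution is nonnegative, and its total mass is at most $\|S_o\|+(g_o+\int_0^tg)\|f\|$.

\begin{theorem}\label{thm:static}
For two populations, the following are equivalent.
\begin{description}
\item[(E1)] Their incidences coincide on $J$ for some rough policy.
\item[(E2)] $(\X,\rho,f,S_o,\gamma)$ and $(\tilde\X,\tilde\rho,\tilde f,\tilde S_o,\tilde\gamma)$ have a common lumping.
\item[(E3)] Their incidences coincide at all times for every policy.
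\end{description}
If $\X$ and $\tilde\X$ are finite and $g_o>0$, these are also equivalent to:
\begin{description}
\item[(E4)] Their incidences coincide on $J$ for $c\equiv1$, $g\equiv0$ and some rough $\kappa$.
\end{description}
If, in addition, the largest value of $\gamma,\tilde\gamma$ is less than twice the smallest, they are equivalent to:
\begin{description}
\item[(E5)] Their incidences coincide on $J$ for $\kappa\equiv g\equiv0$ and some rough $c$.
\end{description}
\end{theorem}

Our last result shows that neither exact roughness nor exact data are needed for prediction. Let $\mathcal P_M$ be the class of all populations, on all trait spaces, for which $\|S_o\|$, $\|f\|$, $\sup\rho$ and $\sup\gamma$ are at most $M$.

\begin{theorem}\label{thm:stab}
Fix a rough policy $u$ on $J$, $M\ge\sup|u|$ and $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose that, under a policy $u'$ bounded by $M$ with $\|u'-u\|_{L^1(J)}<\delta$, two populations in $\mathcal P_M$ satisfy
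\[
\Big|\int_0^t(y-\tilde y)\,ds\Big|<\delta\qquad\text{for all }t\in J\cap\delta\N .
\]
Then $|y-\tilde y|\le\varepsilon$ on $[0,M]$ under every policy bounded by $M$.
\end{theorem}

In particular, $u'$ may be piecewise constant. Any population in $\mathcal P_M$ that fits finitely many case counts closely enough then predicts the effect of every untargeted intervention bounded by $M$.

\section{Applications}\label{sec:app}

\subsection{An Epidemic Structured by Age and Space}\label{sec:sihr}

In the SIHR model of~\cite{CGMR20} and~\cite[\S~3.1]{CGMR23}, one has $\X=\R_+\times\R^2$. The first component of each velocity is $1$, and $\beta$ is the birth density on the face of age zero. The rate $\gamma$ collects the mortality of infectives, their recovery and any trait dependent part of the quarantine rate. The hospitalized and recovered classes do not act on $(S,I)$, and $S(t)$ has full support when its initial and boundary data are positive. For generic $\rho$, Theorem~\ref{thm:main} therefore recovers from the total incidence both the spread of the epidemic over ages and places and all the coefficients that govern it.

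The data enter the proofs of Theorems~\ref{thm:main} and~\ref{thm:general} only through the identity $\pair{S}{\lambda}=\pair{\tilde S}{\tilde\lambda}$. By Lemma~\ref{lem:rough}, this identity already holds if $y-\tilde y$ is Lipschitz, so an unknown Lipschitz reporting error does no harm. By Lemmas~\ref{lem:rough} and~\ref{lem:adm}, it also holds if the admissions to quarantine $\kappa\pair{I}{1}$ agree, since $\fN\pair{I}{1}=\pair{S}{\lambda}$ in the notation of \S~\ref{sec:obs}.

Rough policies arise from environmental noise. Let $W$ be a Brownian motion in $\R^l$ and let $u=\chi(W)$, where $\chi$ is a smooth diffeomorphism of $\R^l$ onto an open box in $\R_+^l$. Fix a rational $t\in[0,T)$. The vectors
\[
\zeta_j=2^{j/2}\big(W(t+2^{1-j})-W(t+2^{-j})\big)
\]
are independent standard Gaussians, so almost surely they visit each nonempty open set infinitely often. Suppose the $\limsup$ in Definition~\ref{def:rough} is finite for some $\xi\neq0$, and put $\xi'=D\chi(W(t))^{\mathsf T}\xi\ne0$. As $W$ is $\frac13$-H\"older, Taylor's formula gives $\xi'\cdot(W(s)-W(t))=O(|s-t|^{2/3})$. Then $\xi'\cdot\zeta_j\to0$, a contradiction. Hence $u$ is almost surely rough.

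\subsection{Contact Matrices}

For finite $\X$, system~\eqref{eq:static} is the multigroup SIR model with contact matrix $\rho$. Under (E4) or (E5) there is no importation, and $g_of$ is the vector of initial cases.

\begin{corollary}
Consider a population with $p$ groups of positive sizes, for which the entries of $Kf$ are positive and distinct. Let a second population with at most $p$ groups satisfy one of {\rm(E1)--(E5)}, under the hypotheses of Theorem~\ref{thm:static}. Then it has exactly $p$ groups. After a permutation, the two have the same sizes, the same contact matrix, and the same recovery rate in each group whose column in $\rho$ is nonzero.
\end{corollary}

\begin{proof}
By (E2) and (L2), $\pi$ is injective and avoids $0$. By (L1), each of the $p$ points in its image is the image of a group of the same size in the second population. This gives the permutation. Applying (L3) to the indicator of group $j$ yields $\rho_{ij}\gamma_j^k=\tilde\rho_{ij}\tilde\gamma_j^k$ for all $i$ and $k$.
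\end{proof}

\subsection{A Constant Policy Is Not Enough}\label{sec:constant}

Take $u\equiv(1,0,0)$, $g_o=1$, $\X=\{1,2\}\sqcup[1,2]^2$ and $f=\delta_1+\delta_2$. Set $\gamma(i)=i$ and $\rho(x,i)=x_i$ for $i=1,2$ and $x$ in the square, and let $\gamma$ and $\rho$ vanish elsewhere. If $S_o$ is carried by the square, then
\[
S(t)=e^{-x\cdot r(t)}S_o,\qquad r_1=1-e^{-t},\qquad r_2=\tfrac12(1-e^{-2t})=r_1-\tfrac12r_1^2 .
\]
Let $\chi\neq0$ be small, smooth and supported inside the square. Compare the positive densities $S_o=1$ and $\tilde S_o=1+(\partial_2-\partial_1+\frac12\partial_1^2)\chi$. Integrating by parts,
\[
\pair{\tilde S(t)-S(t)}{1}=\big(r_2-r_1+\tfrac12r_1^2\big)\int e^{-x\cdot r}\chi\,dx=0,
\]
so the incidences agree for all times. However, the features $Kf=x_1+x_2$ and $K(\gamma f)=x_1+2x_2$ have different joint distributions under $S_o$ and $\tilde S_o$. Thus (E2) fails, and every rough policy distinguishes the two populations.

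\section{Proofs}\label{sec:proofs}

\subsection{Observables under a Rough Policy}\label{sec:obs}

An \emph{observable} is a finite sum of functions on $J\times\M^2$ of the form
\begin{equation}\label{eq:obs}
P(t,S,I)=\int\varphi(t,\cdot)\,d\big(S^{\otimes p}\otimes I^{\otimes q}\big),\qquad \varphi\text{ regular on }J\times\X^{p+q}.
\end{equation}
A polynomial vector field $\mathsf V\colon\M^2\to\M^2$ acts by $\mathsf VP=DP[\mathsf V]$, the derivative being taken in $(S,I)$. The bracket $[\mathsf V,\mathsf W]=D\mathsf W[\mathsf V]-D\mathsf V[\mathsf W]$ acts as $\mathsf{VW}-\mathsf{WV}$. With $\lambda=KI$, set
\[
\fA=(0,\lambda S),\qquad \fB=(\lambda S,0),\qquad \fN=\fA-\fB,\qquad \fE=(0,I),\qquad \fG=(0,f).
\]
These fields map observables to observables.

\begin{lemma}\label{lem:chain}
Along a solution satisfying {\rm(K)} and {\rm(R)}, each observable $P$ is of class $C^1$ in time, and
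\begin{equation}\label{eq:chain}
\frac{dP}{dt}=r_P+c\;\fN P-\kappa\;\fE P+g\;\fG P
\end{equation}
for a Lipschitz function $r_P$ on $J$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gen} and (R), $|\pair{S(t)-S(s)}{\psi}|\le C|t-s|\,\|\psi\|_k$ for regular $\psi$, and likewise for $I$. Take $P$ as in~\eqref{eq:obs}, and integrate $\varphi$ in all variables but the $j$-th, allowing $\varphi$ and each measure to be evaluated at its own time. Apply the previous estimate to $\varphi$ and to its derivatives in the $j$-th variable. It shows that the result is Lipschitz in each of these times, in every norm $\|\cdot\|_l$. Call it $\varphi_j(t)$ when all the times equal $t$.

Changing one factor at a time in the difference quotient of $P$ now gives the Leibniz rule. This is~\eqref{eq:chain} with
\[
r_P(t)=\int\partial_t\varphi\,d\big(S^{\otimes p}\otimes I^{\otimes q}\big)+\sum_{j\le p}\pair{R_S(t)}{\varphi_j(t)}+\sum_{j>p}\pair{R_I(t)}{\varphi_j(t)} .
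\]
The same estimates and (R) show that $r_P$ is Lipschitz.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $u\colon J\to\R^l$ be rough, and let $h_0\colon J\to\R$ and $h\colon J\to\R^l$ be Lipschitz. If $h_0+u\cdot h=0$ on $J$, then $h_0=0$ and $h=0$.
\end{lemma}

\begin{proof}
We have
\[
h(t)\cdot(u(s)-u(t))=h_0(t)-h_0(s)+u(s)\cdot(h(t)-h(s))=O(|s-t|).
\]
So $h$ vanishes on a dense set, hence everywhere, and then $h_0=0$.
\end{proof}

Fix now two solutions for the same policy. From here on, each vector field acts on both systems at once, by the same formula. Let $\mathcal Q$ be the linear space of differences $P(t,S,I)-\tilde P(t,\tilde S,\tilde I)$ of observables. When a formula for an observable is regarded as an element of $\mathcal Q$, it denotes its value in the first system minus its value in the second.

Let $\Z\subset\mathcal Q$ be the subspace of elements that vanish along the two solutions for all $t\in J$. A field is \emph{admissible} if it maps $\mathcal Q$ into $\mathcal Q$ and $\Z$ into $\Z$. Admissible fields form a Lie algebra. We also set
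\[
Y_j=\pair{S}{\lambda^j},\qquad\text{so that}\qquad y=c\,Y_1,\qquad \fB Y_j=Y_{j+1}.
\]

\begin{lemma}\label{lem:adm}
If the policy is rough, then $\fN$, $\fE$ and $\fG$ are admissible, and $r_Q=0$ for every $Q\in\Z$. If moreover $y=\tilde y$, then $Y_1\in\Z$.
\end{lemma}

\begin{proof}
For $Q\in\Z$, the left side of~\eqref{eq:chain} vanishes. By Lemma~\ref{lem:chain}, the functions $r_Q$, $\fN Q$, $\fE Q$ and $\fG Q$ are Lipschitz along the solutions, so Lemma~\ref{lem:rough} applies. The same lemma applied to $c\,Y_1=0$ gives the last claim.
\end{proof}

\subsection{Trees and Lumping}

For polynomial maps $F,H\colon\M\to\M$, define
\[
F\up=(0,F(S)),\qquad (F\gr H)(S)=DF(S)\big[(KH(S))\,S\big].
\]
In~\eqref{eq:F}, one factor $S$ occurs at each internal vertex, that is, each vertex with at least one child. Hence
\begin{equation}\label{eq:graft}
F_\tau\gr F_\sigma=\sum_{v\text{ internal in }\tau}F_{\tau\circ_v\sigma},
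\end{equation}
where $\tau\circ_v\sigma$ is obtained by attaching $\sigma$ as a new branch at $v$. Let $\mathcal F$ be the space of linear combinations of the $F_\tau$, the same coefficients being used in both systems. It is closed under $\gr$.

\begin{lemma}\label{lem:trees}
The fields $\fA$, $\fB$ and $F_\tau\up$, for all $\tau\in\mathbb T$, belong to the Lie algebra generated by $\fN$, $\fE$, $\fG$ and $(0,\omega I)$. Each is given by a Lie polynomial whose coefficients do not depend on the system.
\end{lemma}

\begin{proof}
First, $[\fE,\fN]=-\fB$ and $\fA=\fN+\fB$. Direct computation gives
\begin{equation}\label{eq:unary}
[F\up,(0,\omega I)]=(\omega F)\up,\qquad [F\up,\fA]=\big((KF)\,S\big)\up .
\end{equation}
Moreover $[F\up,\fB]=\big((KF)S,\,-DF[\lambda S]\big)$, and therefore
\begin{equation}\label{eq:sym}
[H\up,[F\up,\fB]]=-(F\gr H+H\gr F)\up .
\end{equation}

We use induction on the number $|\tau|$ of vertices. For fixed $|\tau|$, we use downward induction on the total depth $\Delta(\tau)\le|\tau|^2$, which is the sum of the distances of the vertices from the root. If the root has no branch or one branch, the claim follows from $\fG=f\up$, from~\eqref{eq:unary} and from the claim for smaller trees.

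Otherwise, let $\sigma$ be a branch at the root with the fewest vertices, and let $\tau_o$ be the rest of $\tau$. The root of $\tau_o$ is internal, and $|\sigma|<|\tau_o|<|\tau|$. By the induction hypothesis, \eqref{eq:graft} and~\eqref{eq:sym}, the Lie algebra contains
\[
\sum_{v\text{ internal in }\tau_o}F\up_{\tau_o\circ_v\sigma}+\sum_{v\text{ internal in }\sigma}F\up_{\sigma\circ_v\tau_o}.
\]
All the trees in these sums have $|\tau|$ vertices, and
\begin{align*}
\Delta(\tau_o\circ_v\sigma)&=\Delta(\tau_o)+\Delta(\sigma)+|\sigma|\,(1+\operatorname{depth}v),\\
\Delta(\sigma\circ_v\tau_o)&=\Delta(\tau_o)+\Delta(\sigma)+|\tau_o|\,(1+\operatorname{depth}v).
\end{align*}
Since $|\sigma|<|\tau_o|$, exactly one term has the smallest total depth. It is the term of the first sum in which $v$ is the root, namely $F\up_\tau$. All the other terms are in the Lie algebra by the downward induction, and so is $F_\tau\up$.
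\end{proof}

The fields $F\up$ do not change $S$, so they polarize in $I$. In particular, for $r\ge1$,
\begin{equation}\label{eq:polar}
\begin{aligned}
F\up_{\sigma_1}\cdots F\up_{\sigma_r}\,\fB^{r-1}Y_1&=r!\,\pair{S}{\varphi_{\sigma_1}\cdots\varphi_{\sigma_r}},\\
F\up_{\sigma_1}\cdots F\up_{\sigma_r}\,\fB^{r}\,Y_1&=(r+1)!\,\pair{S}{\lambda\,\varphi_{\sigma_1}\cdots\varphi_{\sigma_r}}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lump}
Two configurations have a common lumping if and only if they have the same moments. In that case one can take $\pi=\Phi$ and $\tilde\pi=\tilde\Phi$.
\end{lemma}

\begin{proof}
Matched pairs form an algebra. Given a common lumping, (L2), (L3) and induction on $\tau$ show that each $(\varphi_\tau,\tilde\varphi_\tau)$ is matched. By (L1), the moments agree.

Conversely, let $\Y=\prod_\tau[0,C_\tau]$, where $C_\tau$ bounds $\varphi_\tau$ and $\tilde\varphi_\tau$. This space is compact and metrizable. By the Stone--Weierstrass Theorem, polynomials in the coordinates without constant term are dense among the continuous functions that vanish at $0$. So $\Phi_\#S$ and $\tilde\Phi_\#\tilde S$ restrict to the same measure $\nu$ on $\Y\setminus\{0\}$, which is (L1).

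The pair in (L2) is given by a coordinate of $\Y$. So is the pair in (L3), when $\psi$ is a monomial of positive degree. For a general $\psi$, choose polynomials $\psi_j\to\psi$ in $L^1(\nu)$ with $\psi_j(0)=0$. The pair in (L3) for $\psi_j$ equals $(\theta_j\circ\Phi,\theta_j\circ\tilde\Phi)$, with $\theta_j$ linear in the coordinates. Since the kernels and weights are bounded, it converges uniformly to the pair for $\psi$. The latter is therefore matched, through a truncation of $\limsup_j\theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Here $(0,\omega I)=\fE$. By Lemmas~\ref{lem:adm} and~\ref{lem:trees}, both expressions in~\eqref{eq:polar} belong to $\Z$. The first says that the moments agree at each time, so Lemma~\ref{lem:lump} applies. The second says, again by the Stone--Weierstrass Theorem, that $\Phi_\#(\lambda S)$ and $\tilde\Phi_\#(\tilde\lambda\tilde S)$ agree on $\Y\setminus\{0\}$.
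\end{proof}

\subsection{The Case of Moving Populations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Psi$ exists, then clearly $y=\tilde y$. Assume that $y=\tilde y$, and let $\Phi_t,\tilde\Phi_t$ be the feature maps at $S(t),\tilde S(t)$.

\paragraph{Matching the Traits.}
By (N1) and dominated convergence, all features vanish at infinity. Setting $\Phi_t(\infty)=0$, we obtain a homeomorphism of the compact space $\X\cup\{\infty\}$ onto its image. As $S(t)$ has full support, this image is the support of $(\Phi_t)_\#S(t)$. The same holds for the second system.

The two image measures give no mass to $0$, and they coincide by the proof of Theorem~\ref{thm:general}. Hence $\Psi_t=\tilde\Phi_t^{-1}\circ\Phi_t$ is a homeomorphism of $\X$ onto $\tilde\X$, and
\[
(\Psi_t)_\#S(t)=\tilde S(t),\qquad \tilde\varphi_\tau\circ\Psi_t=\varphi_\tau\quad\text{for all }\tau .
\]
If $\varphi$ is a product of features, then $K(\varphi S)$ is a feature. Thus
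\[
\int\big(\rho(x,z)-\tilde\rho(\Psi_tx,\Psi_tz)\big)\,\varphi(z)\,dS(t)(z)=0\qquad\text{for all }x .
\]
Such products span a dense subspace of $C_0(\X)$. By continuity and full support,
\begin{equation}\label{eq:rho}
\tilde\rho(\Psi_tx,\Psi_tz)=\rho(x,z).
\end{equation}
In the same way, the last claim of Theorem~\ref{thm:general} gives $(\tilde K\tilde I(t))\circ\Psi_t=KI(t)$. We also have $(\tilde K\tilde f)\circ\Psi_t=Kf$. By~\eqref{eq:rho} and (N2), it follows that $(\Psi_t)_\#I(t)=\tilde I(t)$ and $(\Psi_t)_\#f=\tilde f$.

\paragraph{$\Psi_t$ Is Smooth and Independent of Time.}
For fixed $x$, a feature $\varphi_\tau(t,x)$ and its derivatives in $x$ are observables, and their kernels are bounded uniformly in $x$ in each norm. By Lemma~\ref{lem:chain} and its proof, they are $C^1$ in $t$, and Lipschitz in $t$ uniformly in $x$. So $\varphi_\tau$ is of class $C^1$ on $J\times\X$ and continuous on $J\times(\X\cup\{\infty\})$. By compactness, $(t,x)\mapsto\Psi_t(x)$ is continuous.

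Near a given point, use (N1) to choose a vector $\tilde\theta$ of $\tilde d$ features with $D_x\tilde\theta$ invertible, and let $\theta$ be the corresponding vector of the first system. We have $\tilde\theta(t,\Psi_tx)=\theta(t,x)$. Since $\tilde\X$ is convex, the mean value formula justifies implicit differentiation, also at boundary points:
\[
D_x\Psi_t=(D_x\tilde\theta)^{-1}D_x\theta,\qquad
\partial_t\Psi_t=(D_x\tilde\theta)^{-1}(\partial_t\theta-\partial_t\tilde\theta).
\]
Thus $\Psi_t(x)$ is $C^1$ in $(t,x)$ and $C^\infty$ in $x$. By symmetry, $\Psi_t$ is a diffeomorphism. Differentiating~\eqref{eq:rho} in $t$, we find that $\xi=\eta=\partial_t\Psi_t\circ\Psi_t^{-1}$ and $\alpha=0$ solve the equation in (N3) for $\tilde\rho$. So $\Psi_t=\Psi$ does not depend on $t$.

\paragraph{Births and Mortality.}
Introduce the kernel
\[
\Gamma(t,x,z)=v_S(t,x)\cdot\nabla_x\rho(x,z)+v_I(t,z)\cdot\nabla_z\rho(x,z)-\gamma(t,z)\,\rho(x,z),
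\]
and write $\Gamma w=\int\Gamma(t,\cdot,z)\,dw(z)$. By (V), the remainder $r_{Y_j}$ in~\eqref{eq:chain} is the value of the observable
\[
U_j=\pair{S}{j\,\lambda^{j-1}\,\Gamma I-\mu\,\lambda^j}+\pair{\beta}{\lambda^j}.
\]
Since $Y_j\in\Z$, Lemma~\ref{lem:adm} gives $U_j\in\Z$. For $i\ge1$,
\[
\fB^iU_j=\pair{S}{j\,\lambda^{i+j-1}\,\Gamma I-\mu\,\lambda^{i+j}}\in\Z .
\]
Fix $l\ge3$ and combine $\fB^{l-2}U_2$, $\fB^{l-1}U_1$ and $U_l$. This shows that
\begin{equation}\label{eq:three}
\pair{S}{\lambda^{l-1}\,\Gamma I},\qquad\pair{\mu S}{\lambda^l},\qquad\pair{\beta}{\lambda^l}\qquad\text{belong to }\Z .
\end{equation}
Polarize the last two as in~\eqref{eq:polar}. We find that the measures $\mu S$ and $\beta$ give the same integral as their counterparts to every product of three or more features. These products span an algebra that separates points and has no common zero, so it is dense in $C_0(\X)$. Hence $\Psi_\#(\mu S)=\tilde\mu\tilde S$ and $\Psi_\#\beta=\tilde\beta$. The first identity gives $\tilde\mu\circ\Psi=\mu$.

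\paragraph{Velocities and Removal Rate.}
We claim that, for $r\ge0$ and $F_1,F_2,F_3,H_1,\dots,H_r\in\mathcal F$,
\begin{equation}\label{eq:insert}
Q=\Big\langle S,\ \big(KF_1\,KF_2\,\Gamma F_3+KF_2\,KF_3\,\Gamma F_1+KF_3\,KF_1\,\Gamma F_2\big)\prod_{i=1}^rKH_i\Big\rangle\in\Z .
\end{equation}
For $r=0$, apply $F_1\up F_2\up F_3\up$ to the first element in~\eqref{eq:three} with $l=3$. Assume the claim for $r$, and take $H\in\mathcal F$. As $Q$ does not depend on $I$, the element $H\up\fB Q\in\Z$ is the derivative of $Q$ in the direction $(KH)S$. By the Leibniz rule, it is the sum of~\eqref{eq:insert} with the extra factor $KH$ and of terms in which one $F_i$ or $H_i$ is replaced by $F_i\gr H$ or $H_i\gr H$. The latter terms are in $\Z$ by the induction hypothesis. This proves the claim.

Fix $t$ and set $\Theta(x,z)=\Gamma(t,x,z)-\tilde\Gamma(t,\Psi x,\Psi z)$. By the first step, $\Psi$ maps each measure $F=F(S(t))$, for $F\in\mathcal F$, to its counterpart. Take $F_1=F_2=F_3=F$ in~\eqref{eq:insert} and use the density of the span of products of features. We obtain
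\[
(KF(x))^2\,\pair{F}{\Theta(x,\cdot)}=0\qquad\text{for all }x\in\X,\ F\in\mathcal F .
\]
For fixed $x$ this is a product of linear forms on $\mathcal F$, and $F\mapsto KF(x)$ is nonzero by (N1). So $\pair{F}{\Theta(x,\cdot)}=0$ for all $F$. This includes $F=\varphi S$ for every product $\varphi$ of features, whence $\Theta=0$. By~\eqref{eq:rho}, the identity $\Theta=0$ is the equation in (N3) with
\[
\xi=v_S-(D\Psi)^{-1}\,\tilde v_S\circ\Psi,\qquad
\eta=v_I-(D\Psi)^{-1}\,\tilde v_I\circ\Psi,\qquad
\alpha=\tilde\gamma\circ\Psi-\gamma .
\]
These three maps therefore vanish.
\end{proof}

The first two steps use (R) but not the form of the remainders in (V). Thus $\rho$, $f$, $S$ and $I$ are determined up to $\Psi$ also in the presence of unknown additional effects satisfying (R).

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Compactly supported kernels are dense in $\mathcal K$. Fix a countable family $\mathcal D$ of nonzero, nonnegative functions in $C_c^\infty(\X)$ whose span is dense in $C_0^1(\X)$.

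\paragraph{Condition (N1).}
For $S\in\M_+$ of full support, let $\mathcal V(\rho,S)$ be the closed span of the features in $C_0^1(\X)$. Condition (N1) holds if this space contains $\mathcal D$ for every such $S$. By Baire's Theorem, it suffices to show that, for $\theta_*\in\mathcal D$ and $\varepsilon>0$, the set
\[
\mathcal O=\{\rho:\ \operatorname{dist}(\theta_*,\mathcal V(\rho,S))<\varepsilon\text{ for all }S\text{ of full support}\}
\]
has dense interior. We use the following fact.
\begin{itemize}
\item[$(*)$] If $\theta\in\mathcal V(\rho,S)$ has a positive maximum, then $Kp\in\mathcal V(\rho,S)$ for some probability $p$ carried by the maximum points of $\theta$.
\end{itemize}
Indeed, for large $j$ the function $\psi_j=(\theta-\max\theta+1/j)^+$ is a uniform limit of polynomials in the features without constant term. So $K(\psi_jS)\in\mathcal V(\rho,S)$. The probabilities $\psi_jS/\pair{S}{\psi_j}$ are carried by a fixed compact set, and any weak limit point $p$ will do, because $z\mapsto\rho(\cdot,z)$ is continuous into $C_0^1(\X)$.

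Call $\rho$ \emph{good} if $Kf\neq0$ and there are $L>0$ and $z_*\in\X$ such that:
\begin{itemize}
\item $\rho(\cdot,z_*)$ is a positive multiple of $\theta_*$;
\item for every probability $p$ carried by the maximum points of $Kf$, the function $Kp-L\,Kf$ has a positive maximum, attained only at $z_*$.
\end{itemize}

Good kernels are interior to $\mathcal O$. To see this, let $\rho_j\to\rho$ with $\rho$ good, and let $S_j$ be arbitrary measures of full support. Applying $(*)$ to $K_jf$ gives probabilities $p_j$. Along a subsequence they converge to a probability $p$ carried by the maximum points of $Kf$. Then $K_jp_j-L\,K_jf\in\mathcal V(\rho_j,S_j)$ converges uniformly to $Kp-L\,Kf$. A second application of $(*)$ gives $p_j'\to\delta_{z_*}$ with $K_jp_j'\in\mathcal V(\rho_j,S_j)$, and $K_jp'_j\to\rho(\cdot,z_*)$ in $C^1$. So $\operatorname{dist}(\theta_*,\mathcal V(\rho_j,S_j))\to0$ along this subsequence, which proves the assertion.

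Good kernels are dense. Let $\rho_0$ have compact support, and let all auxiliary functions below be nonnegative and in $C_c^\infty(\X)$. Choose $e_*$ with $\pair{f}{e_*}=1$. Add to $\rho_0$ a small multiple of $e(x)e_*(z)$, where $e=1$ on the first projection of the support of $\rho_0$. Then add a small multiple of $e'(x)e_*(z)$, where $e'$ has its only maximum at a maximum point $z_1$ of the resulting function $Kf$. We obtain a compactly supported $\rho_1$ and a constant $L$ such that $z_1$ is the only maximum point of $K_1f$, and $\rho_1(x,z)\le L\,K_1f(x)$ on $\X^2$.

As $f$ has no atoms, we can choose $\chi$ with $\chi=1$ near $z_1$ and $L\pair{f}{\chi}<1$. Choose $\zeta$ with a unique maximum point $z_*$ and with support disjoint from the supports of $\chi$ and $\theta_*$ and from both projections of the support of $\rho_1$. Set
\[
\rho(x,z)=\rho_1(x,z)+\delta\big(\zeta(x)\chi(z)+\theta_*(x)\zeta(z)\big).
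\]
Then $\rho(\cdot,z_*)=\delta\zeta(z_*)\theta_*$. For small $\delta>0$, the maximum points of $Kf$ lie in $\{\chi=1\}$. For a probability $p$ carried by them,
\[
Kp-L\,Kf=(K_1p-L\,K_1f)-\delta L\pair{f}{\zeta}\,\theta_*+\delta\big(1-L\pair{f}{\chi}\big)\zeta .
\]
The first two terms are nonpositive and vanish on the support of $\zeta$. Hence $\rho$ is good.

\paragraph{Condition (N2).}
For $\theta_*\in\mathcal D$ and $\varepsilon>0$, consider the kernels for which $\theta_*$ is at uniform distance less than $\varepsilon$ from the span of $\{\rho(x,\cdot):x\in\X\}$. They form an open set. This set is dense: add to a compactly supported kernel the term $\delta\zeta(x)\theta_*(z)$, with $\zeta$ supported far away. So for a residual set of kernels the span is dense in $C_0(\X)$, and then $K$ is injective.

\paragraph{Condition (N3).}
Let $l=2d+1$ and take distinct interior points $x_1,\dots,x_l$. At the points $(x_i,x_j)$, the equation in (N3) is a linear system of $l^2$ equations in the $l^2$ components of $\xi(x_i),\eta(x_j),\alpha(x_j)$. Its determinant is a polynomial in the vectors $(\nabla_x\rho,\nabla_z\rho,\rho)(x_i,x_j)\in\R^l$. This polynomial is nonzero: if each of these vectors is the canonical basis vector of index $j-i$ modulo $l$, the matrix is a permutation matrix.

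As $\rho$ ranges over $\mathcal K$, these vectors fill a set with nonempty interior. So the determinant is nonzero at some $\rho_*\in\mathcal K$, and then at all but finitely many points of each segment ending at $\rho_*$. It is thus nonzero on an open dense subset of $\mathcal K$. Intersect these subsets over all choices of the $x_i$ in a countable dense set. For kernels in the intersection, $\xi$, $\eta$ and $\alpha$ vanish on a dense set, hence everywhere.
\end{proof}

\subsection{The Case of Fixed Traits}

Here $\omega=\gamma$, features and moments are computed at $S_o$, and $\fC=(0,\gamma I)$. System~\eqref{eq:static} satisfies (R), and $r_P=-\fC P$ for observables $P$ that do not depend explicitly on $t$. In this subsection we restrict $\mathcal Q$ and $\Z$ to such observables. For a rough policy, Lemma~\ref{lem:adm} then shows that $\fC$ is admissible too.

\begin{lemma}\label{lem:euler}
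Given $M,\varepsilon>0$, there are a constant $C$ and a finite list of moments with the following property. If these moments differ by at most $\delta$ for two populations in $\mathcal P_M$, then $|y-\tilde y|\le\varepsilon+C\delta$ on $[0,M]$ for every policy bounded by $M$.
\end{lemma}

\begin{proof}
Apply to~\eqref{eq:static} the explicit Euler scheme with $j$ equal steps on $[0,M]$, averaging the policy over each step. The right side of~\eqref{eq:static} is affine in the policy. On bounded subsets of $\M^2$ it is bounded and Lipschitz, uniformly over $\mathcal P_M$. So the error is $O(1/j)$ uniformly.

By induction, the iterates have the form
\[
S_i=(1+\psi_i(\Phi))\,S_o,\qquad I_i=\sum_\tau a_{i,\tau}F_\tau(S_o),
\]
where $\psi_i$ is a polynomial without constant term. The monomials and trees that occur belong to a finite set depending only on $j$. The coefficients are the same for all populations, and are bounded in terms of $j$, $M$ and $g_o$. Therefore $\pair{S_i}{KI_i}$ is a linear combination of finitely many moments with bounded coefficients. It remains to fix $j$ large.
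\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Under (E1), Lemmas~\ref{lem:adm} and~\ref{lem:trees} and the first identity in~\eqref{eq:polar}, evaluated at $t=0$, show that the moments agree. By Lemma~\ref{lem:lump}, this is (E2). By Lemmas~\ref{lem:lump} and~\ref{lem:euler}, (E2) implies (E3). Since rough maps exist, (E3) implies (E1), (E4) and (E5).

It remains to deduce (E2) from (E4) or (E5) for finite trait spaces. Regard $S$, $I$, $\lambda$, $f$ and $\gamma$ as vectors indexed by $\Omega=\X\sqcup\tilde\X$, and $K$ as a block diagonal matrix.

\paragraph{A Constant Partition.}
Choose $t_o\in J$ maximizing the number of elements of the set $\{0\}\cup\{\lambda(t,x):x\in\Omega\}$. Distinct values stay distinct near $t_o$. By maximality, on an interval $J'\ni t_o$ the partition of $\Omega$ into level sets of $\lambda(t)$ and the zero set of $\lambda(t)$ do not depend on $t$.

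Let $\mathcal U$ be the algebra of functions on $\Omega$ that are constant on these level sets and vanish on the zero set. For each $t\in J'$, it is spanned by the powers $\lambda(t)^k$ with $k\ge2$. We now define $\Z$ with $J'$ in place of $J$. Under either assumption, $Y_1\in\Z$.

\paragraph{The Fields $\fB$ and $\fA-\fC$ Are Admissible.}
Under (E4), Lemmas~\ref{lem:chain} and~\ref{lem:rough} show that $\fE$ and $\fN-\fC$ are admissible. So are $\fB=-[\fE,\fN-\fC]$ and $\fA-\fC=\fN-\fC+\fB$.

Under (E5), the same lemmas show that $\fN$ and $\fC$ are admissible. Let $\Pi_a$ be multiplication by the indicator of $\{\gamma=a\}$. The field $\fB$ is the sum of the fields $((K\Pi_aI)S,0)$, which are eigenvectors of $[\fC,\cdot\,]$ with eigenvalues $a$. The field $\fA$ is the sum of the fields $(0,\Pi_{a'}((K\Pi_aI)S))$, which have eigenvalues $a-a'$. These two sets of eigenvalues are disjoint, since $\max\gamma-\min\gamma<\min\gamma$. Hence a polynomial in $[\fC,\cdot\,]$ maps $\fN$ to $\fB$, and the claim follows.

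\paragraph{An Invariant Subspace.}
Let $\mathcal W\subset\R^\Omega$ be the span of $\{I(t):t\in J'\}$, so that $K\mathcal W\subset\mathcal U$. If a linear form $\ell$ vanishes on $\mathcal W$, then $\ell(I)\in\Z$. Consequently $\Z$ contains
\[
(\fA-\fC)\,\ell(I)=\ell(\lambda S)-\ell(\gamma I)
\qquad\text{and}\qquad
\fB^k(\fA-\fC)\,\ell(I)=\ell(\lambda^{k+1}S),\quad k\ge1 .
\]
The second family shows that $\mathcal U\,S(t)\subset\mathcal W$ for $t\in J'$. In particular $\ell(\lambda S)=0$ on $J'$, and the first element then shows that $\gamma\mathcal W\subset\mathcal W$.

Since $g\equiv0$, it follows that the right side of~\eqref{eq:static} is tangent to the affine space
\[
\big((1+\mathcal U)\,S(t_o)\big)\times\mathcal W .
\]
This space contains the state at time $t_o$, hence also the state at time $0$. Thus $f\in\mathcal W$, because $g_o>0$, and $\mathcal U\,S_o\subset\mathcal U\,S(t_o)\subset\mathcal W$. By induction on $\tau$, all the $F_\tau(S_o)$ lie in $\mathcal W$, and all features lie in $\mathcal U$.

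Finally, $Y_k=\fB^{k-1}Y_1\in\Z$ for all $k\ge1$. This means that each element of $\mathcal U\,S(t_o)$ has the same sum over $\X$ as over $\tilde\X$. The same is then true of each element of $\mathcal U\,S_o$. So the moments agree, and Lemma~\ref{lem:lump} gives (E2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose the statement fails for a sequence $\delta_j\to0$, with policies $u_j=(c_j,\kappa_j,g_j)\to u$ in $L^1(J)$ and pairs of populations in $\mathcal P_M$. For a word $\mathsf V$ in the fields $\fN,\fE,\fG,\fC$, let $h^j_{\mathsf V}(t)$ be the value of $\mathsf VY_1\in\mathcal Q$ along the $j$-th pair of solutions under $u_j$. The chain rule in $\M^2$ gives
\[
h^j_{\mathsf V}(t)=h^j_{\mathsf V}(0)+\int_0^t\big(-h^j_{\fC\mathsf V}+c_j\,h^j_{\fN\mathsf V}-\kappa_j\,h^j_{\fE\mathsf V}+g_j\,h^j_{\fG\mathsf V}\big)\,ds .
\]
For each word, $h^j_{\mathsf V}$ is bounded in terms of $\mathsf V$, $M$, $T$ and $g_o$ only. By the identity above, it is also Lipschitz uniformly in $j$.

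Along a diagonal subsequence, $h^j_{\mathsf V}\to h_{\mathsf V}$ uniformly for every word. The limits are Lipschitz and satisfy the same identities with $u$ in place of $u_j$. The assumption on the case counts gives $\int_0^tc\,h_\emptyset\,ds=0$ for all $t\in J$, so $h_\emptyset=0$ by Lemma~\ref{lem:rough}. The same lemma and induction on the length of the word give $h_{\mathsf V}=0$ for every $\mathsf V$.

By Lemma~\ref{lem:trees} and~\eqref{eq:polar}, the difference between corresponding moments of the $j$-th pair is a fixed finite linear combination of the numbers $h^j_{\mathsf V}(0)$. So each such difference tends to zero along the subsequence. This contradicts Lemma~\ref{lem:euler}, applied with $\varepsilon/2$.
\end{proof}

\end{document}
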